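\documentclass[10pt, oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{A Short Proof of Exponential Stability for the Inhomogeneous
Navier-Stokes-Vlasov System in Vacuum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Shou and Zhang proved that the inhomogeneous Navier-Stokes-Vlasov system in
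$\R^3\times\R^3$ with vacuum has a unique global strong solution when the energy is small
relative to the viscosity, and that this solution relaxes exponentially to rest. We give a
short proof of their theorem under a weaker smallness condition. The main device is to make
the convection term a separate component of the top order energy. All the differential
inequalities then become linear in the energy functionals, and a single Gr\"onwall estimate
gives the parabolic smoothing, the Lipschitz bound of the velocity and the decay of the
higher order norms. No local existence theorem is used.
\end{abstract}

\section{Introduction}

A thin spray carried by a viscous incompressible fluid of variable density is modelled by
the inhomogeneous Navier-Stokes-Vlasov system
\begin{equation}\label{NSV}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\mu\Delta u-\int_{\R^3}\kappa(u-v)f\dd v,\\
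&\dv u=0,\\
&f_t+v\cdot\nabla_xf+\dv_v(\kappa(u-v)f)=0.
\end{aligned}
\right.
\end{equation}
The fluid has density $\rho\ge0$, velocity $u$ and pressure $P$, which depend on $t>0$ and
$x\in\R^3$. The particle distribution $f\ge0$ also depends on $v\in\R^3$. The viscosity
$\mu$ and the drag coefficient $\kappa$ are constant. Since $\rho$ may vanish, the initial
condition on the fluid velocity is imposed through the momentum:
\begin{equation}\label{data}
(\rho,\rho u,f)|_{t=0}=(\rho_0,\rho_0u_0,f_0).
\end{equation}

For $\rho\equiv1$, the concentration of $f$ to a Dirac mass in velocity was proved on the
torus by Han-Kwan, Moussa and Moyano \cite{HMM}. In the whole space the convergence is
algebraic, and Danchin \cite{D1} found the optimal rates. He later treated the monokinetic
version of the system by an elementary energy method \cite{D2}. Danchin and Shou \cite{DS}
studied large periodic solutions in two dimensions, with constant or variable density.
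For $f\equiv0$, He, Li and L\"u \cite{HLL} observed that a density in $L^{3/2}(\R^3)$ forces
exponential decay. Li, Shou and Zhang \cite{LSZ} extended this phenomenon to \eqref{NSV}.
The purpose of this paper is to prove their theorem more simply.

\vspace{2mm}
\noindent\textbf{Notations.}
We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^3)$. Integrals $\int$ and $\iint$ written
without a measure are taken in $x$ and in $(x,v)$. The space
$D^1=\{u\in L^6\,|\,\nabla u\in L^2\}$ has norm $\|\nabla u\|_2$ and dual
$D^{-1}\supset L^{6/5}$. The closure $D^1_{0,\sigma}$ of the solenoidal test fields consists
of all the solenoidal fields in $D^1$. The moments of $f$ are
\[
n_f:=\int_{\R^3}f\dd v,\qquad j_f:=\int_{\R^3}vf\dd v,\qquad
e_f:=\frac12\int_{\R^3}|v|^2f\dd v,
\]
so that $|j_f|^2\le2n_fe_f$. The energy and the dissipation are
\[
E:=\frac12\int\rho|u|^2+\frac12\iint f|v|^2,\qquad
D:=\mu\int|\nabla u|^2+\kappa\iint f|u-v|^2 .
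\]
Let $E_0$ be the energy of $(\rho_0,u_0,f_0)$, let
$M:=\int|\nabla u_0|^2+\iint f_0|u_0-v|^2$, and put
\[
K:=1+M+\|\rho_0\|_{L^{3/2}\cap L^\infty}+\|f_0\|_{L^1_{x,v}}
+\|(1+|v|^2)f_0\|_{L^1_v(L^\infty_x)} .
\]
Constants $c,C$ depend only on $K$. Constants $C_*$ may also depend on $\mu$ and $\kappa$.
For two measures of equal finite mass, the Wasserstein distance $W_1$ is the infimum of
$\int|z-z'|\dd\omega(z,z')$ over their couplings $\omega$.

\begin{theorem}\label{main}
Let $\mu>0$, $\kappa\ge1$, $R_0>0$, and let the data satisfy
\begin{equation}\label{hyp}
\left\{
\begin{aligned}
&0\le\rho_0\in L^{3/2}\cap L^\infty\cap H^1,\qquad u_0\in D^1_{0,\sigma},\\
&0\le f_0\in L^1_{x,v}\cap L^\infty_{x,v}\cap W^{1,3/2}_{x,v},\qquad
f_0=0\ \text{ for }|v|>R_0 .
\end{aligned}
\right.
\end{equation}
There is $\varepsilon_0>0$, depending only on $K$, with the following property. If
\begin{equation}\label{small}
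E_0\le\min\{\mu^2,\mu^{11}\}\kappa^{-3}\varepsilon_0,
\end{equation}
then \eqref{NSV}--\eqref{data} has exactly one global solution such that, for all $T>0$,
\begin{equation}\label{class}
\left\{
\begin{aligned}
&\rho\in C([0,T];L^{3/2}\cap H^1)\cap L^\infty(0,T;L^\infty),\quad
\sqrt\rho u_t\in L^2(0,T;L^2),\\
&u\in L^\infty(0,T;D^1_{0,\sigma})\cap L^1(0,T;W^{1,\infty}),\quad P\in L^2(0,T;H^1),\\
&\sqrt t(\nabla u,P)\in L^\infty(0,T;H^1)\cap L^2(0,T;W^{1,6}),\\
&\sqrt t\sqrt\rho u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;L^6),\\
&f\in C([0,T];L^1_{x,v}\cap W^{1,3/2}_{x,v})\cap L^\infty(0,T;L^\infty_{x,v}).
\end{aligned}
\right.
\end{equation}
At all times this solution obeys
\begin{equation}\label{bounds}
\left\{
\begin{aligned}
&0\le\rho\le\|\rho_0\|_\infty,\qquad\|\nabla\rho(t)\|_2\le2\|\nabla\rho_0\|_2,\\
&0\le f\le e^{3\kappa t}\|f_0\|_{L^\infty_{x,v}},\qquad
0\le n_f\le2\|f_0\|_{L^1_v(L^\infty_x)} .
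\end{aligned}
\right.
\end{equation}
Finally, there are a measure $n^*$ on $\R^3$ and constants $C_1,\lambda_1>0$ depending only
on $K,\mu,\kappa$ such that, for $t\ge1$,
\begin{equation}\label{decay}
\left\{
\begin{aligned}
&E(t)+D(t)+\|\nabla^2u(t)\|_2+\|P(t)\|_{H^1}\le C_1e^{-\lambda_1t},\\
&W_1(f(t),n^*\otimes\delta_{v=0})+W_1(n_f(t),n^*)\le C_1e^{-\lambda_1t},\\
&\|j_f(t)\|_\infty+\|e_f(t)\|_\infty\le C_1e^{-\lambda_1t},\\
&f(t,x,v)=0\quad\text{for }|v|>(R_0+C_1)e^{-\lambda_1t}.
\end{aligned}
\right.
\end{equation}
\end{theorem}

\begin{remark}
We add two comments on the statement.
\begin{itemize}
\item Theorem 1.1 of {\rm\cite{LSZ}} has the same conclusions under the condition
$E_0\le\min\{\mu^{10/7},\mu^{13}\}\kappa^{-16}\varepsilon_0$, which implies \eqref{small}
for all $\mu>0$ and $\kappa\ge1$. Its hypothesis $\sqrt{\rho_0}u_0\in L^2$ follows from
\eqref{hyp}.
\item The equations determine $P(t)$ for almost every $t$. The bound on $P$ in
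\eqref{decay} refers to a suitable representative.
\end{itemize}
\end{remark}

We now describe the proof. As in \cite{HMM,LSZ}, the task is to keep
$\int_0^\infty\|\nabla u\|_\infty\dd t$ small, for this bounds $n_f$ and makes $D$ control
$E$. In \cite{LSZ} this is done with the three functionals $E$, $D$ and
$\int\rho|u_t|^2+\kappa^2\iint f|u-v|^2$. The third one controls $\|\nabla^2u\|_2^2$ only up
to a term $\|\nabla u\|_2^6$, which spreads superlinear terms through the argument. Such
terms are also present in \cite{D1,D2}. In \cite{LSZ} they are handled by two families of
estimates with fractional time weights on $(0,1]$, followed by exponentially weighted
estimates on $[1,\infty)$. We make two changes.

First, we take as third functional
\begin{equation}\label{cE}
\cE:=\int\rho|u_t|^2+\int\rho|u\cdot\nabla u|^2+\kappa^2\iint f|u-v|^2 .
\end{equation}
The Stokes estimate becomes simply $\mu^2\|\nabla^2u\|_2^2\le C\cE$. The added term costs
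nothing: its time derivative involves only the material derivative of $u\cdot\nabla u$,
which already occurs in the equation of $u_t$. The Cauchy-Schwarz inequality then gives the
linear system
\begin{equation}\label{linear}
\ddt D+\cE\le Cg\,D+\frac C\mu D,\qquad
\ddt\cE+\mu\|\nabla u_t\|_2^2\le Cg\,\cE+\frac{C\kappa}\mu D,
\end{equation}
where
\begin{equation}\label{g}
g:=\|\nabla u\|_\infty+\theta\|u\|_\infty^2,\qquad\theta:=\frac\kappa\nu,\qquad
\nu:=\min\{\mu,1\}.
\end{equation}

Second, we propagate neither smallness nor decay of $\cE$. We integrate \eqref{linear} once,
from an arbitrary time $s$, and obtain a bound that may be large. For $s=0$, interpolation
between this bound and the basic energy estimate, which is small and decays, closes the
bootstrap. Averaging over $s\in[t-1,t]$ gives $D(t)+\cE(t)\le C_*E(t-1)$, and hence all the
higher order decay.

The other ingredients are borrowed. The coercivity of $D$ comes from \cite{HLL,LSZ}. The
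three-level scheme, the interpolation inequality used for $\nabla u$ and the uniqueness
argument come from \cite{LSZ}. Time weights for inhomogeneous fluids were developed in
\cite{PZZ,Li,DM}. Danchin merges the levels into one functional in \cite{D1,D2}, uses a
Friedrichs approximation in \cite{D1}, and uses the two norms in $g$ as control quantities in
\cite{D2}, where an analogue of the first inequality in \eqref{linear} appears. The closest
relative of \eqref{cE} known to us is in \cite{DS}, where $u_t$ is replaced by
$u_t+u\cdot\nabla u$. That field is not solenoidal, so pressure terms must be estimated;
keeping its two parts separate avoids them. The change of variables that bounds $n_f$ goes
back to \cite{BD} and was brought to this subject in \cite{Ho,HMM}. Like H\"ofer \cite{Ho},
we justify it by comparing two trajectories.

Section \ref{s2} bounds the moments of $f$ for a given velocity field. Section \ref{s3}
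proves the uniform estimates directly for a globally solvable approximation of \eqref{NSV}.
Theorem \ref{main} is deduced in Section \ref{s4}. The standard tools are listed in the
Appendix.

\section{Conditional bounds on the moments}\label{s2}

Let $u\in L^1(0,T;W^{1,\infty})$ be solenoidal. Let $Y(s;t,x)$ and $(X,V)(s;t,x,v)$ solve
\begin{equation}\label{char}
Y'=u(s,Y),\qquad X'=V,\qquad V'=\kappa(u(s,X)-V)
\end{equation}
with the values $x$ and $(x,v)$ at $s=t$. The unique bounded solutions of the two transport
equations in \eqref{NSV} are the images of the initial measures under these flows:
\begin{equation}\label{rep}
\rho(t,x)=\rho_0(Y(0;t,x)),\qquad f(t,x,v)=e^{3\kappa t}f_0\big((X,V)(0;t,x,v)\big).
\end{equation}
Along each characteristic, Duhamel's formula gives
\begin{equation}\label{V}
|V(t)|\le e^{-\kappa t}|V(0)|+r(t),\qquad
r(t):=\kappa\int_0^te^{-\kappa(t-s)}\|u(s)\|_\infty\dd s .
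\end{equation}

\begin{lemma}\label{moments}
If $\int_0^T\|\nabla u\|_\infty\dd t\le\frac15$, then for $t\in[0,T]$,
\[
\|n_f(t)\|_\infty\le2\|f_0\|_{L^1_v(L^\infty_x)},\qquad
\|e_f(t)\|_\infty\le2K\big(e^{-2\kappa t}+r(t)^2\big).
\]
\end{lemma}

\begin{proof}
Fix $(t,x)$ and put $\Gamma(v):=V(0;t,x,v)$. Let $(X_i,V_i)$, $i=1,2$, pass through
$(x,v_i)$ at time $t$. Set $z(s):=e^{\kappa s}(V_1-V_2)(s)$ and $S:=\max_{[0,t]}|z|$.
Since $X_1(t)=X_2(t)$, we have $|X_1-X_2|(s)\le\kappa^{-1}e^{-\kappa s}S$, and so
\[
|z'(s)|=\kappa e^{\kappa s}|u(s,X_1)-u(s,X_2)|\le\|\nabla u(s)\|_\infty S .
\]
Hence $S\le|z(0)|+S/5$, which gives
$|v_1-v_2|\le\frac54e^{-\kappa t}|\Gamma(v_1)-\Gamma(v_2)|$. An $L$-Lipschitz map in $\R^3$
enlarges volumes by at most $L^3$, and $(5/4)^3<2$. Applying this to $\Gamma^{-1}$, we get
\[
e^{3\kappa t}\int_{\R^3}\psi(\Gamma(v))\dd v\le2\int_{\R^3}\psi(v)\dd v
\qquad\text{for all Borel }\psi\ge0 .
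\]
Let $m(v):=\|f_0(\cdot,v)\|_\infty$, and choose Borel representatives with $f_0\le m$
everywhere. By \eqref{rep} and \eqref{V}, $f(t,x,v)\le e^{3\kappa t}m(\Gamma(v))$ and
$\frac12|v|^2\le e^{-2\kappa t}|\Gamma(v)|^2+r(t)^2$. It remains to take $\psi=m$ and
$\psi=|v|^2m$.
\end{proof}

\section{Uniform a-priori estimates}\label{s3}

We abbreviate
\[
a:=\kappa(u-v),\qquad b:=u\cdot\nabla u,\qquad\dot h:=h_t+u\cdot\nabla h,\qquad
\cT h:=h_t+v\cdot\nabla_xh+a\cdot\nabla_vh .
\]
Because $\rho$ and $f$ are carried by the flows \eqref{char}, smooth integrands satisfy
\begin{equation}\label{transport}
\ddt\int\rho h=\int\rho\dot h,\qquad\ddt\iint fh=\iint f\,\cT h .
\end{equation}
This requires no smoothness of $\rho$ or $f$.

Let $\PP$ be the Leray projector. For $N\ge2$, let $\PP_N$ be $\PP$ followed by the sharp
Fourier cut-off to $\{N^{-1}\le\max_i|\xi_i|\le N\}$, and let $H_N:=\PP_NL^2$. On $H_N$ we
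have $\|\phi\|_2\le N\|\nabla\phi\|_2$, and the $L^2$ norm controls all the $H^k$ norms. The
approximate problem is
\begin{equation}\label{app}
\mu\Delta u=\PP_NG,\qquad u(t)\in H_N,\qquad G:=\rho\dot u+\int_{\R^3}af\dd v .
\end{equation}
Here $\rho$ and $f$ are transported by $u$ as in \eqref{rep} and, with $B_N$ the closed ball
of radius $N$, the data are
\[
\rho(0)=\rho_0\mathbf 1_{B_N}+N^{-3},\qquad u(0)=\PP_Nu_0,\qquad
f(0)=f_0\mathbf 1_{B_N\times B_N}.
\]
We omit the index $N$ in this section. The weak form of \eqref{app} is
\begin{equation}\label{weak}
\int\rho\dot u\cdot\phi+\iint fa\cdot\phi+\mu\int\nabla u:\nabla\phi=0
\qquad\text{for all }\phi\in H_N .
\end{equation}

\begin{proposition}\label{exist}
The approximate problem has a solution with $u\in C^\infty([0,\infty);H_N)$, and
\begin{equation}\label{energy}
\ddt E+D=0 .
\end{equation}
\end{proposition}

\begin{proof}
Take as unknowns $u\in H_N$ and the forward flows $Y\in C(B_N)$, $(X,V)\in C(B_N\times B_N)$.
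The first two terms of \eqref{weak} equal
\[
N^{-3}\int(u_t+b)\cdot\phi+\int_{B_N}\rho_0\,[(u_t+b)\cdot\phi](Y)
+\kappa\iint_{B_N\times B_N}f_0\,(u(X)-V)\cdot\phi(X).
\]
The part containing $u_t$ is a bounded bilinear form on $H_N$, coercive uniformly in $Y$.
Compositions such as $(\phi,Y)\mapsto\phi(Y)$ are smooth, since $\|\phi\|_2$ bounds every
derivative of $\phi$ pointwise. Solving for $u_t$, we see that \eqref{char} and \eqref{weak}
form an ordinary differential equation in a Banach space, whose right-hand side is smooth and
Lipschitz on bounded sets. For its maximal solution, \eqref{weak} with $\phi=u$ and
\eqref{transport} give \eqref{energy}. Thus $N^{-3}\|u\|_2^2\le2E(0)$. Then $Y,X,V$ are
bounded on bounded time intervals, and the solution is global.
\end{proof}

As $N\to\infty$, we have $u(0)\to u_0$ in $D^1$ and
$N^{-3}\|u(0)\|_2^2\le N^{-1}M\to0$. Since $\rho_0,n_{f_0}\in L^{3/2}$, the numbers $E(0)$
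and $D(0)$ converge to the energy and the dissipation of the original data. Also
$E_0\le\int(\rho_0+n_{f_0})|u_0|^2+M\le C$ and $\max\{\mu,\kappa\}\le\mu\theta$. So
\eqref{small} gives, for all large $N$,
\begin{equation}\label{init}
E(0)\le C,\qquad D(0)\le C\mu\theta,\qquad
\delta:=\theta^3E(0)\le2\varepsilon_0\mu^2\nu^6 .
\end{equation}
We consider only such $N$. We shall often use $\theta\ge\kappa\ge1$ and
$\theta\ge\kappa/\mu\ge1/\mu$.

\subsection{The bootstrap}

\begin{proposition}\label{boot}
If $\varepsilon_0=\varepsilon_0(K)\in(0,1)$ is small enough, then for any $T>0$ the bound
\begin{equation}\label{priori}
\int_0^Tg\dd t\le\frac15
\end{equation}
implies $\int_0^Tg\dd t\le\frac1{10}$.
\end{proposition}

The proof rests on three lemmas. In all of them we assume \eqref{priori} and
$0\le s\le t\le T$.

\begin{lemma}\label{L1}
We have $\|\rho\|_\infty+\|n_f\|_{L^1\cap L^\infty}+\|e_f\|_\infty\le C$. Moreover, with
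$\lambda:=c\nu$ for some $c\in(0,1)$,
\begin{equation}\label{Edecay}
e^{\lambda(t-s)}E(t)+\frac12\int_s^te^{\lambda(\tau-s)}D\dd\tau\le E(s).
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $r(t)^2\le\frac\kappa2\int_0^t\|u\|_\infty^2\dd s\le1$.
The first claim follows from \eqref{rep}, Lemma \ref{moments} and the conservation of mass.
Next, $\rho-N^{-3}$ and $n_f$ are bounded in $L^{3/2}$, and
$N^{-3}\|u\|_2^2\le\|\nabla u\|_2^2$. The embedding $D^1\subset L^6$ gives
\[
E\le\int(\rho+n_f)|u|^2+\iint f|u-v|^2\le C\|\nabla u\|_2^2+\iint f|u-v|^2\le C\nu^{-1}D .
\]
Thus $2\lambda E\le D$ for a suitable $c$, and \eqref{energy} yields
$\ddt E+\lambda E+\frac12D\le0$.
\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{L2}
We have $\mu^2\|\nabla^2u\|_2^2\le\|G\|_2^2\le C\cE$, and both inequalities in
\eqref{linear} hold.
\end{lemma}

\begin{proof}
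In the present notation, $\cE=\int\rho(|u_t|^2+|b|^2)+\iint f|a|^2$ and
$D=\mu\|\nabla u\|_2^2+\kappa^{-1}\iint f|a|^2$. The first claim follows from \eqref{app},
Lemma \ref{L1} and the pointwise bound
\begin{equation}\label{G}
|G|^2\le(\rho+n_f)\Big(\rho|\dot u|^2+\int_{\R^3}f|a|^2\dd v\Big).
\end{equation}
For the rest we use the identities
\begin{equation}\label{ids}
\cT a=\kappa(u_t+v\cdot\nabla u-a),\qquad
\dot b=\dot u\cdot\nabla u+u\cdot\nabla u_t+(u\otimes u):\nabla^2u,
\end{equation}
and the following consequence of the bound on $e_f$, valid for any field $h(x)$:
\begin{equation}\label{ef}
\iint f|v\cdot\nabla h|^2\le C\|\nabla h\|_2^2 .
\end{equation}

By \eqref{transport}, \eqref{ids} and \eqref{weak} with $\phi=u_t$,
\[
\frac12\ddt D+\int\rho|u_t|^2+\iint f|a|^2=-\int\rho\,b\cdot u_t+\iint fa\cdot(v\cdot\nabla u).
\]
We apply Young's inequality and add $\int\rho|b|^2$ to both sides. This gives the first
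inequality in \eqref{linear}:
\[
\ddt D+\cE\le2\int\rho|b|^2+\iint f|v\cdot\nabla u|^2
\le C(\|u\|_\infty^2+1)\|\nabla u\|_2^2\le CgD+\frac C\mu D .
\]

Next, differentiate \eqref{weak} in time by means of \eqref{transport}, with $\phi$ fixed:
\[
\int\rho\big[(u_{tt}+u\cdot\nabla u_t+\dot b)\cdot\phi+\dot u\cdot(u\cdot\nabla\phi)\big]
+\iint f\big[\cT a\cdot\phi+a\cdot(v\cdot\nabla\phi)\big]+\mu\int\nabla u_t:\nabla\phi=0 .
\]
Set $\phi=u_t$ and subtract the result from
\[
\frac12\ddt\cE=\int\rho\big[(u_{tt}+u\cdot\nabla u_t)\cdot u_t+\dot b\cdot b\big]
+\iint f\,\cT a\cdot a .
\]
We obtain
\begin{equation}\label{key}
\begin{aligned}
\frac12\ddt\cE+\mu\|\nabla u_t\|_2^2
&=\int\rho\big[\dot b\cdot(b-u_t)-\dot u\cdot(u\cdot\nabla u_t)\big]\\
&\quad+\iint f\big[\cT a\cdot(a-u_t)-a\cdot(v\cdot\nabla u_t)\big].
\end{aligned}
\end{equation}
The $L^2$ norms of $\sqrt\rho(b-u_t)$, $\sqrt\rho\dot u$ and $\mu\nabla^2u$ are at most
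$C\cE^{1/2}$. So \eqref{ids} gives
\[
\|\sqrt\rho\,\dot b\|_2\le Cg\,\cE^{1/2}+C\|u\|_\infty\|\nabla u_t\|_2,\qquad
\cT a\cdot(a-u_t)\le\frac\kappa4|v\cdot\nabla u|^2 .
\]
By \eqref{ef} and $\iint f|a|^2\le\kappa D$, the right-hand side of \eqref{key} is therefore
at most
\[
Cg\,\cE+C\kappa\|\nabla u\|_2^2
+C\big(\|u\|_\infty\cE^{1/2}+(\kappa D)^{1/2}\big)\|\nabla u_t\|_2
\le\frac\mu2\|\nabla u_t\|_2^2+Cg\,\cE+\frac{C\kappa}\mu D .
\]
This is the second inequality in \eqref{linear}.
\end{proof}

\begin{lemma}\label{L3}
We have
\begin{equation}\label{master}
D(t)+(t-s)\cE(t)+\int_s^t\big(\cE+\mu(\tau-s)\|\nabla u_t\|_2^2\big)\dd\tau
\le C\Big(D(s)+\frac\theta\mu E(s)\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{linear}, the function $\Phi(t):=2D(t)+(t-s)\cE(t)$ satisfies
\[
\ddt\Phi+\cE+\mu(t-s)\|\nabla u_t\|_2^2\le Cg\,\Phi+\frac C\mu\big(1+\kappa(t-s)\big)D .
\]
Here $1+\kappa(t-s)\le\kappa\lambda^{-1}e^{\lambda(t-s)}=C\theta e^{\lambda(t-s)}$. By
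\eqref{Edecay}, the last term has integral at most $C\theta\mu^{-1}E(s)$. Gr\"onwall's lemma
and \eqref{priori} give the claim.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{boot}}]
Take $s=0$ in \eqref{master}. By \eqref{init} we have $E(0)\le2\mu^2$, so
\begin{equation}\label{B}
\sup_{[0,T]}\,(D+t\cE)+\int_0^T\big(\cE+\mu t\|\nabla u_t\|_2^2\big)\dd t\le C\mu\theta .
\end{equation}
The first inequality in \eqref{GN} now gives
\begin{equation}\label{close1}
\Big(\theta\int_0^T\|u\|_\infty^2\dd t\Big)^2
\le C\theta^2\int_0^T\frac D\mu\dd t\int_0^T\frac{\cE}{\mu^2}\dd t
\le\frac{C\delta}{\mu^2}\le C\varepsilon_0 .
\end{equation}

To bound $\nabla u$, we estimate $G=\rho\dot u+\kappa(n_fu-j_f)$ in $L^6$. By Sobolev's
inequality and Lemmas \ref{L1} and \ref{L2},
\begin{gather*}
\|\dot u\|_6^2\le C\|\nabla u_t\|_2^2+C\|u\|_\infty^2\|\nabla^2u\|_2^2
\le C\|\nabla u_t\|_2^2+C\mu^{-1}g\,\cE,\\
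\|n_fu\|_6^2\le C\mu^{-1}D,\qquad\|j_f\|_6^2\le C\|e_f\|_3\le CE^{1/3}.
\end{gather*}
Multiply by $t$ and integrate. From \eqref{B}, \eqref{priori}, \eqref{Edecay} and
$E(0)\le C$ we get
\begin{equation}\label{G6}
\int_0^Tt\big(\|\dot u\|_6^2+\|G\|_6^2\big)\dd t
\le C\Big(\theta+\frac{\kappa^2}{\mu\lambda}E(0)+\frac{\kappa^2}{\lambda^2}E(0)^{1/3}\Big)
\le C\big(\theta+\theta^2E(0)^{1/3}\big).
\end{equation}
By \eqref{app} and Lemma \ref{CZ}, $\mu\|\nabla^2u\|_6\le C\|G\|_6$. The second inequality
in \eqref{GN} can be written as
\[
\|\nabla u\|_\infty\le C\big(e^{\lambda t}\|\nabla u\|_2^2\big)^{\frac18}
\big(t\|\nabla^2u\|_6^2\big)^{\frac38}\big(t^{-\frac34}e^{-\frac{\lambda t}4}\big)^{\frac12}.
\]
The last bracket has integral $C\lambda^{-1/4}$ over $(0,\infty)$. H\"older's inequality,
\eqref{Edecay}, \eqref{G6} and \eqref{init} yield
\begin{equation}\label{close2}
\begin{aligned}
\Big(\int_0^T\|\nabla u\|_\infty\dd t\Big)^8
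&\le C\,\frac{E(0)}\mu\cdot\frac{\theta^3+\theta^6E(0)}{\mu^6}\cdot\frac1\nu
=C\,\frac{\delta+\delta^2}{\mu^7\nu}\\
&\le C\varepsilon_0\Big(\frac{\nu^5}{\mu^5}+\frac{\nu^{11}}{\mu^3}\Big)\le C\varepsilon_0 .
\end{aligned}
\end{equation}
For small $\varepsilon_0$, the proposition follows from \eqref{close1} and \eqref{close2}.
\end{proof}

\subsection{Large-time behavior of the higher order norms}

Fix $\varepsilon_0$ as in Proposition \ref{boot}.

\begin{lemma}\label{L4}
For all large $N$, we have $\int_0^\infty g\dd t\le\frac15$ and
\begin{gather}
\sup_{t>0}\,(E+D+t\cE)+\int_0^\infty\Big(\cE+t\big(\|\nabla u_t\|_2^2+\|\dot u\|_6^2
+\|G\|_6^2\big)\Big)\dd t\le C_*,\label{U1}\\
E(t)+D(t)+\cE(t)+\|\nabla^2u(t)\|_2^2\le C_*e^{-\lambda t}\qquad\text{for }t\ge1.\label{U2}
\end{gather}
\end{lemma}

\begin{proof}
The function $T\mapsto\int_0^Tg\dd t$ is continuous and vanishes at $0$. By Proposition
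\ref{boot} it never reaches $\frac15$. So \eqref{energy}, \eqref{B} and \eqref{G6} give
\eqref{U1}. For $t\ge1$, integrate \eqref{master} over $s\in[t-1,t]$ and use \eqref{energy}:
\[
D(t)+\frac12\cE(t)\le C_*\int_{t-1}^t(D+E)\dd s\le C_*E(t-1).
\]
Now \eqref{U2} follows from \eqref{Edecay} and $\mu^2\|\nabla^2u\|_2^2\le C\cE$.
\end{proof}

\section{Proof of the main result}\label{s4}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
We now write $(\rho^N,u^N,f^N)$ for the approximate solutions.

\medskip\noindent\emph{Step 1: Existence.}
Let $\tau>0$. By \eqref{U1} and Lemma \ref{L2}, on $[\tau,\infty)$ the sequence $\nabla u^N$
is bounded in $L^\infty(H^1)$ and in $C^{0,1/2}(L^2)$. By Morrey's embedding and \eqref{GN},
$u^N$ is bounded and equicontinuous on $[\tau,\infty)\times\R^3$. So a subsequence converges
to some $u$, locally uniformly and weakly in $H^1_{loc}$ on $(0,\infty)\times\R^3$. By
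Fatou's lemma, $u$ satisfies $\int_0^\infty g\dd t\le\frac15$. Define $\rho$ and $f$ from $u$
by \eqref{rep}.

Since $\int_0^\tau(\|u^N\|_\infty+\|u\|_\infty)\dd t\le2\sqrt\tau$, the integral of $|u^N-u|$
over $[0,t]$ along any fixed characteristic of $u$ tends to $0$. By Gr\"onwall's lemma, the
flows of $u^N$ converge pointwise to those of $u$, and they are uniformly bi-Lipschitz on
bounded time intervals. Lemma \ref{comp} gives, for every $t$,
\[
\rho^N(t)-N^{-3}\to\rho(t)\ \text{ in }L^2,\qquad f^N(t)\to f(t)\ \text{ in }L^1_{x,v}.
\]
As the energies are bounded, $(n_{f^N},j_{f^N})(t)\to(n_f,j_f)(t)$ in $L^1$. Taking products
of strongly and weakly convergent sequences, we see that $\sqrt{\rho^N}u^N_t$,
$\sqrt{\rho^N}b^N$, $\dot u^N$ and $G^N$ converge in distributions to the same expressions in
$(\rho,u,f)$. By lower semicontinuity, the limit satisfies \eqref{U1} and \eqref{U2}, the
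pointwise bounds on $\cE$ holding for almost every $t$.

Now $G^N\rightharpoonup G$ in $L^2(0,\infty;L^2)$, and the self-adjoint operators $\PP_N$
converge strongly to $\PP$. Hence $\mu\Delta u=\PP G$, that is,
\begin{equation}\label{stokes}
G+\nabla P=\mu\Delta u,\qquad P:=(-\Delta)^{-1}\dv G .
\end{equation}
This is the momentum equation, because $u\in H^1_{loc}((0,\infty)\times\R^3)$ and the mass
equation give $\rho\dot u=(\rho u)_t+\dv(\rho u\otimes u)$. For $\phi\in C_0^\infty(\R^3)$,
the function
\[
\ddt\int\rho^Nu^N\cdot\phi=\int\rho^N\big(\dot u^N\cdot\phi+u^N\cdot(u^N\cdot\nabla\phi)\big)
\]
is bounded in $L^2(0,1)$. In the limit, $\int(\rho u(t)-\rho_0u_0)\cdot\phi=O(\sqrt t)$, so
\eqref{data} holds.

\medskip\noindent\emph{Step 2: Regularity.}
Lemma \ref{moments} applies to $u$. Together with \eqref{rep} and the Lipschitz constant
$e^{1/5}<2$ of $Y(0;t,\cdot)$, it gives \eqref{bounds}. In particular $\rho+n_f$ is bounded
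in $L^{3/2}\cap L^\infty$. By \eqref{stokes}, Lemma \ref{CZ} and \eqref{G},
\begin{equation}\label{P}
\mu\|\nabla^2u\|_2+\|P\|_{H^1}\le C\|G\|_{L^{6/5}\cap L^2}\le C\cE^{1/2},\qquad
\mu\|\nabla^2u\|_6+\|\nabla P\|_6\le C\|G\|_6 .
\end{equation}
With \eqref{U1}, $g\in L^1$ and Sobolev's inequality, this gives all the assertions on $u$
and $P$ in \eqref{class}. Since $u(t)\in W^{2,6}\subset C^1$ for almost every $t$, we have
$\nabla u\in L^1(0,T;C_b)$. The flows in \eqref{rep} are thus $C^1$ diffeomorphisms, and they
and their differentials are continuous in $t$. Lemma \ref{comp} gives the assertions on
$\rho$ and $f$.

\medskip\noindent\emph{Step 3: Large-time behavior.}
Let $\lambda_1:=\lambda/2\le\kappa/2$ and $t\ge1$. The first line of \eqref{decay} follows
from \eqref{U2} and \eqref{P}. By \eqref{GN}, $\|u(t)\|_\infty\le C_*e^{-\lambda_1t}$, while
$\int_0^1\|u\|_\infty\dd s\le1$. Hence $r(t)\le C_*e^{-\lambda_1t}$. Lemma \ref{moments} and
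$|j_f|^2\le2n_fe_f$ give the third line. By \eqref{V}, the characteristic starting from
$(x,v)$ at time $0$ satisfies
\[
|V(t)|\le(|v|+C_*)e^{-\lambda_1t}.
\]
This gives the fourth line, and shows that $X(t)$ has a limit $X_\infty(x,v)$. Let $n^*$ be
the image of the measure $f_0$ under $X_\infty$. The coupling that pairs $(X(t),V(t))$ with
$(X_\infty,0)$ bounds both distances in the second line by
\[
\iint f_0\big(|X(t)-X_\infty|+|V(t)|\big)
\le(1+\lambda_1^{-1})e^{-\lambda_1t}\iint f_0(|v|+C_*)\le C_*e^{-\lambda_1t}.
\]

\medskip\noindent\emph{Step 4: Uniqueness.}
Here we use the norms chosen in \cite{LSZ}. Let $(\bar\rho,\bar u,\bar P,\bar f)$ be any
solution in the class \eqref{class} with the same data, and put $w:=\bar u-u$,
$\sigma:=\bar\rho-\rho$, $h:=\bar f-f$. Constants $C_T$ may depend on $T$ and on both
solutions. By \eqref{rep} and \eqref{V}, the velocity supports of $f$ and $\bar f$ are
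bounded on $[0,T]$. We have
\[
\sigma_t+\bar u\cdot\nabla\sigma=-w\cdot\nabla\rho,\qquad
h_t+v\cdot\nabla_xh+\dv_v(\kappa(\bar u-v)h)=-\kappa w\cdot\nabla_vf .
\]
Since $\nabla\rho\in L^\infty(0,T;L^2)$ and $\nabla_vf\in L^\infty(0,T;L^{3/2}_{x,v})$, the
right-hand sides are bounded by $C_T\|w\|_6$ in $L^{3/2}$ and in $L^{6/5}_{x,v}$,
respectively. Integration along the characteristics of $\bar u$ gives
\begin{equation}\label{diff}
\|\sigma(t)\|_{3/2}^2+\|h(t)\|_{L^{6/5}_{x,v}}^2\le C_T\,t\int_0^t\|\nabla w\|_2^2\dd s .
\end{equation}
The difference of the momentum equations reads
\[
(\bar\rho w)_t+\dv(\bar\rho\bar u\otimes w)
=\mu\Delta w-\nabla(\bar P-P)-\kappa n_{\bar f}w-\bar\rho w\cdot\nabla u-\sigma\dot u
-\kappa\int_{\R^3}(u-v)h\dd v .
\]
Its right-hand side is in $L^2_{loc}(0,T;D^{-1})$, so Lemma \ref{chain} yields
\begin{align*}
\frac12\ddt\int\bar\rho|w|^2+\mu\|\nabla w\|_2^2
&\le\|\nabla u\|_\infty\int\bar\rho|w|^2\\
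&\quad+C_T\Big(\|\dot u\|_6\|\sigma\|_{3/2}+(1+\|u\|_\infty)\|h\|_{L^{6/5}_{x,v}}\Big)
\|\nabla w\|_2 .
\end{align*}
By \eqref{diff} and Young's inequality,
$\Psi(t):=\int\bar\rho|w|^2+\mu\int_0^t\|\nabla w\|_2^2\dd s$ satisfies
\[
\ddt\Psi\le C_T\big(1+g+t\|\dot u\|_6^2\big)\Psi,
\]
and the coefficient is integrable on $(0,T)$ by Step 1. The momentum equations show that
$(\rho u)_t$ and $(\bar\rho\bar u)_t$ belong to $L^2(0,T;D^{-1})$. Therefore
$\bar\rho w=\bar\rho\bar u-\rho u-\sigma u\to0$ in $D^{-1}$ as $t\to0$. As $w$ is bounded in
$D^1$, we get $\Psi(0+)=0$. Gr\"onwall's lemma gives $w=0$. Then $\sigma=0$ and $h=0$ by
\eqref{diff}, and $\bar P=P$ by the equation.
\end{proof}

\begin{remark}
The same proof gives the weak solutions of {\rm\cite[Theorem 1.2]{LSZ}}. There the
assumptions $\rho_0\in H^1$ and $f_0\in W^{1,3/2}_{x,v}$ are dropped, and the support
condition is replaced by $|v|^qf_0\in L^\infty_{x,v}$ with $q>5$, which keeps $K$ finite.
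We used the three dropped assumptions only for their own propagation and in Step 4, so all the
other conclusions persist. In addition, $\rho u\in C([0,T];D^{-1})$ by the momentum equation,
and \eqref{energy} holds for the limit by Lemma {\rm\ref{chain}} with $w=u$ and by
\eqref{char}.
\end{remark}

\section*{Appendix}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

We use two cases of the Gagliardo-Nirenberg inequality \cite{Ni}.

\begin{lemma}
For $u\in D^1$, with an absolute constant $C$,
\begin{equation}\label{GN}
\|u\|_\infty^2\le C\|\nabla u\|_2\|\nabla^2u\|_2,\qquad
\|\nabla u\|_\infty\le C\|\nabla u\|_2^{1/4}\|\nabla^2u\|_6^{3/4}.
\end{equation}
\end{lemma}

The next lemma collects the $L^p$ bounds for Riesz transforms, for Fourier cut-offs to cubes
(M.~Riesz) and for Riesz potentials; see \cite[Chapters II--V]{St}. Note that the cut-off in
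$\PP_N$ is the difference of two cut-offs to cubes.

\begin{lemma}\label{CZ}
For $1<p<\infty$, the operators $\nabla^2(-\Delta)^{-1}$, $\PP$ and $\PP_N$ are bounded on
$L^p$, uniformly in $N$. The operator $(-\Delta)^{-1}\dv$ is bounded from $L^{6/5}$ to $L^2$.
\end{lemma}

The last two lemmas are elementary.

\begin{lemma}\label{comp}
Let $Z_k,Z$ be uniformly bi-Lipschitz homeomorphisms of $\R^d$ with $Z_k\to Z$ pointwise, and
let $1\le p<\infty$. If $h_k\to h$ in $L^p(\R^d)$, then $h_k\circ Z_k\to h\circ Z$ in
$L^p(\R^d)$. If also $\nabla Z_k\to\nabla Z$ almost everywhere, the same holds with $W^{1,p}$
in place of $L^p$.
\end{lemma}

\begin{proof}
The composition operators are uniformly bounded on $L^p$. So it suffices to treat a fixed
continuous $h$ with compact support, for which dominated convergence applies. The second claim
follows from the first and the chain rule.
\end{proof}

\begin{lemma}\label{chain}
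Let $u,w\in L^\infty(0,T;D^1_{0,\sigma})$, and let
$\rho\in L^\infty(0,T;L^{3/2}\cap L^\infty)$ solve $\rho_t+\dv(\rho u)=0$. Suppose that
$R:=(\rho w)_t+\sum_j\partial_j(\rho u_jw)$ belongs to $L^2_{loc}(0,T;D^{-1})$, and that
either $\nabla\rho\in L^\infty(0,T;L^2)$ or $w_t\in L^2_{loc}(0,T;L^6)$. Then
$\frac12\ddt\int\rho|w|^2=\langle R,w\rangle$ in distributions on $(0,T)$.
\end{lemma}

\begin{proof}
If $w_t\in L^2_{loc}(L^6)$, then $R=\rho(w_t+u\cdot\nabla w)$, and it suffices to test the
mass equation with $|w|^2$. In the other case, $\rho_t\in L^\infty(L^{3/2})$. Also
$\rho u\otimes w\in L^\infty(L^2)$, so $(\rho w)_t\in L^2_{loc}(D^{-1})$. Let the index
$\eta$ denote a shift in time by $\eta$. We have
\[
\rho_\eta|w_\eta|^2-\rho|w|^2=(\rho_\eta w_\eta-\rho w)\cdot(w_\eta+w)
-(\rho_\eta-\rho)\,w_\eta\cdot w .
\]
Integrate in $x$, divide by $\eta$ and let $\eta\to0$. This gives
$\ddt\int\rho|w|^2=2\langle(\rho w)_t,w\rangle-\int\rho_t|w|^2$. By the mass equation and the
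density of $C_0^\infty$ in $D^1$,
\[
\int\rho_t|w|^2=2\int\rho(u\cdot\nabla w)\cdot w
=-2\Big\langle\sum_j\partial_j(\rho u_jw),w\Big\rangle . \qedhere
\]
\end{proof}

\end{document}
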